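\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\epsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\hh}{\mathfrak h}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title[Geodesics and homology without curvature]{Equidistribution of geodesics on homology classes without curvature assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petridis and Risager proved that the closed geodesics of a compact hyperbolic surface are equidistributed on every set of homology classes that has a density with respect to a certain norm, and gave an analogue for free groups. We extend both results to every hyperbolic metric on every non-elementary hyperbolic group without nontrivial finite normal subgroups. This covers all word metrics on such groups and all Riemannian metrics on closed orientable surfaces of genus at least two. We show that the density condition is also necessary, and we find asymptotics for sets of density zero. These results follow from a local limit theorem, proved without a trace formula or a spectral gap.
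\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a closed oriented hyperbolic surface and identify $H_1(M,\Z)$ with $\Z^k$. For $A\subseteq\Z^k$ let $\pi_A(T)$ count the prime closed geodesics of length at most $T$ with homology in $A$. Write $\pi=\pi_{\Z^k}$ and $\pi_\alpha=\pi_{\{\alpha\}}$. Given a norm on $\R^k$, put
\[N_A(r)=\#\{\alpha\in A:\norm\alpha\le r\}.\]
The set $A$ has \emph{density} $\delta$ if $N_A(r)/N_{\Z^k}(r)\to\delta$. Petridis and Risager \cite{PR} found a norm for which density $\delta$ implies $\pi_A(T)/\pi(T)\to\delta$. They proved the same for conjugacy classes in a free group, after averaging over two consecutive word lengths. In this paper we show that only the coarse hyperbolicity of the group is needed.

Throughout, $\G$ is a non-elementary hyperbolic group with no nontrivial finite normal subgroup, and $\phi:\G\to\Z^k$ is a surjective homomorphism, $k\ge1$. We let $d$ be any left-invariant Gromov hyperbolic metric on $\G$ that is quasi-isometric to a word metric. Examples are word metrics, and the orbit metric of an arbitrary closed Riemannian manifold with fundamental group $\G$. Put
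\[|g|=d(1,g),\qquad \ell(g)=\lim_{n\to\infty}\frac{|g^n|}n,\qquad h=\lim_{T\to\infty}\frac{\log\#\{g:|g|\le T\}}T.\]
A \emph{prime geodesic} is the conjugacy class $\gamma$ of an element of infinite order that is not a proper power. Now $\pi_A(T)$ counts those with $\ell(\gamma)\le T$ and $\phi(\gamma)\in A$. For a Euclidean norm we let $G_T$ be the probability density on $\R^k$ proportional to $e^{-\norm x^2/2T}$, and $G_T(A)=\sum_{\alpha\in A}G_T(\alpha)$.

\begin{theorem}\label{main}
There are a Euclidean norm $\norm\cdot$ and a number $a\ge0$ with the following properties. Put
\[\Delta_A(T)=\frac12\left(\frac{\pi_A(T)}{\pi(T)}+\frac{\pi_A(T+a)}{\pi(T+a)}\right).\]
Let $T\to\infty$ through all real values if $a=0$, and through the values $(n+\frac12)a$, $n\in\mathbb N$, if $a>0$.
\begin{enumerate}
\item For every $A\subseteq\Z^k$ we have $\Delta_A(T)\to\delta$ if and only if $A$ has density $\delta$ with respect to $\norm\cdot$.
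\item The only norms for which the ``if'' part of \textup{(i)} holds are the multiples of $\norm\cdot$.
\item If $A\neq\emptyset$ and $N_A(2r)=O(N_A(r))$ as $r\to\infty$, then $\Delta_A(T)\sim G_T(A)$.
\end{enumerate}
\end{theorem}

Part (iii) applies, for instance, to single classes, to subgroups of any rank, and to the vectors with prime coordinates. We deduce Theorem \ref{main} from a local limit theorem.

\begin{theorem}\label{local}
With $\norm\cdot$, $a$ and $T$ as above, there is a character $\chi:\Z^k\to\{\pm1\}$, trivial if $a=0$, such that for every $N$, uniformly in $\alpha\in\Z^k$,
\[\frac{\pi_\alpha(T)}{\pi(T)}=w_T(\alpha)G_T(\alpha)+o\Big(T^{-k/2}\big(1+\norm\alpha/\sqrt T\big)^{-N}\Big).\]
Here $w_T=1$ if $\chi=1$, and otherwise $w_T(\alpha)=1+(-1)^n\chi(\alpha)\tanh(ha/2)$.
\end{theorem}

Thus the average in Theorem \ref{main} is needed exactly when $\chi\ne1$. The parity effect found for free groups in \cite{PR} is the only one that can occur. For surfaces it never does.

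\begin{corollary}\label{surface}
Let $M$ be a closed orientable surface of genus at least two with an arbitrary smooth Riemannian metric. Let $\pi_A$ count one shortest closed geodesic in each primitive free homotopy class. Then Theorems \ref{main} and \ref{local} hold with $a=0$. In particular $\pi_A(T)/\pi(T)\to\delta$ if and only if $A$ has density $\delta$.
\end{corollary}

\begin{remark}
Collier and Sharp \cite{CS} proved the ``if'' part of Theorem \ref{main}(i) for Anosov flows with vanishing winding cycle, and so for negatively curved manifolds. Everitt and Sharp \cite{ES} studied infinite sets of density zero in that setting, in terms of a discrete fractal dimension. In negative curvature, asymptotics for single classes and local limit theorems are known from the work of Phillips and Sarnak, Lalley, Babillot and Ledrappier, and Sharp \cite{PS,La,BL,Sh}, among others. There the ``only if'' part is a short Tauberian step from what was known. Our main contribution is the removal of all assumptions on curvature and regularity.

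For hyperbolic groups, the order of growth of $\pi(T)$ goes back to Coornaert and Knieper \cite{CK}. For word metrics, Cantrell \cite{Ca} proved a central limit theorem for $\phi$ on group elements, and Cantrell and Sharp \cite{CaS} determined the relative growth of $\ker\phi$. The limit theorems just quoted use a trace formula or H\"older continuous potentials, and neither is available for a general $d$. Our method gives no rate of convergence, and we do not treat general Anosov flows.
\end{remark}

\begin{remark}
Finite normal subgroups have to be excluded. Let $F_2$ act on $\Z/7$ through a quotient of order $3$, and let $\G=\Z/7\rtimes F_2$. A prime class of $F_2$ has seven lifts if it acts trivially, and one otherwise. So a sublattice of index $3$ receives the proportion $7/9$.

In higher dimensions one also cannot replace $\ell$ by the length of a shortest loop. Let a surface group act on $S^2$ through a rotation of order $3$. Give $\G\backslash(\mathbb H^2\times S^2)$ the metric $f^2ds_{\mathbb H^2}^2+ds^2_{S^2}$, where $f\ge1$ is an invariant function on $S^2$ that equals $1$ exactly on one free orbit. Shortest loops have their hyperbolic length on a sublattice of index $3$, and are longer by at least a fixed constant elsewhere. That sublattice receives more than a third of them.
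\end{remark}

\begin{remark}
The proof follows Margulis \cite{Ma} in deducing counting from mixing, and it uses the measurable geodesic flow of Bader and Furman \cite{BF}. The norm comes from an upcrossing argument (Lemma \ref{variance}). An approximate convolution identity (Lemma \ref{factor}) replaces the spectral gap. Finally, closed geodesics form a null set for the flow, so their lengths must be recovered from a cocycle that is defined only almost everywhere (Lemma \ref{compare}).

Our use of weak limits is in the spirit of Babillot \cite{Ba}. The passage to a maximal component of an automaton follows Calegari and Fujiwara \cite{CF} and Cantrell and Tanaka \cite{CT}. The use of nearly extremal configurations in Lemma \ref{compare} was suggested by Bradley's argument in \cite{Br}.
\end{remark}

\section{Homology along the geodesic flow}
We rescale $d$ so that $h=1$. In this section $T$ is an unrestricted real parameter.

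\subsection{The measurable flow}
We recall some standard facts; see \cite{Co,BHM,BF}. Write $(x|y)$ for the Gromov product at $1$, and $\partial^2\G$ for the set of pairs of distinct boundary points. Any two points of $\G\cup\partial\G$ are joined by a rough geodesic, that is, a path $\sigma$ with $d(\sigma(\tau),\sigma(\tau'))=|\tau-\tau'|+O(1)$. Word geodesics stay at bounded distance from rough geodesics, and $\#\{g:|g|\le T\}\asymp e^T$.

An element $g$ of infinite order has repelling and attracting fixed points $g^-,g^+$. If $(g^-|g^+)=O(1)$, then $\ell(g)=|g|+O(1)$ and $(g|g^{-1})=O(1)$. If $(g|g^{-1})=O(1)$ and $|g|$ is large, then $g$ has infinite order and $(g^{\pm1}|g^\pm)=|g|+O(1)$. If $(g^{-1}|z)=O(1)$, then $(g|gz)=|g|+O(1)$.

A Patterson--Sullivan measure $\nu$ on $\partial\G$ gives the ball $\{\eta:(\xi|\eta)\ge r\}$ mass $\asymp e^{-r}$. In particular the Lebesgue differentiation theorem holds. The fixed set of each $g\ne1$ is $\nu$-null \cite{BF}. Define a cocycle $c$ by $\nu(gE)=\int_Ee^{-c(g,\eta)}d\nu(\eta)$, and put $\nu^2=\nu\times\nu$. There is a $\G$-invariant measure $m=e^b\nu^2$ on $\partial^2\G$, with $b$ symmetric, and almost everywhere
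\begin{equation}\label{cb}
\begin{gathered}
c(g,\eta)=|g|-2(g^{-1}|\eta)+O(1),\qquad b(\xi,\eta)=2(\xi|\eta)+O(1),\\
b(g\xi,g\eta)=b(\xi,\eta)+c(g,\xi)+c(g,\eta).
\end{gathered}
\end{equation}
The functions $b$ and $c$ are only measurable. We discard invariant null sets without comment.

Let $\Omega=\partial^2\G\times\R$, with the measure $\mu=m\times dt$ and the commuting measure-preserving actions
\[g(\xi,\eta,t)=(g\xi,g\eta,t+c(g,\eta)),\qquad\varphi_\tau(\xi,\eta,t)=(\xi,\eta,t+\tau).\]
Put $s=b(\xi,\eta)-t$. The \emph{flip} $(\xi,\eta,t)\mapsto(\eta,\xi,s)$ preserves $\mu$, commutes with $\G$ and reverses $\varphi$. Write $|\omega|=\max(s,t)$, and call a subset of $\Omega$ bounded if $|\omega|$ is bounded on it.

By \eqref{cb}, for $\omega=(\xi,\eta,t)$ we have $|g^{-1}\omega|=d(g,\sigma(t))+O(1)$, where $\sigma$ is a suitably parametrized rough geodesic from $\xi$ to $\eta$. Fix a large $R_0$ and a Borel linear order on $\Omega$. Among the finitely many $g$ with $|g^{-1}\omega|\le R_0$, let $x(\omega)$ be the one for which $g^{-1}\omega$ is least. Then $x(g\omega)=gx(\omega)$, and $\tau\mapsto x(\varphi_\tau\omega)$ is a rough geodesic from $\xi$ to $\eta$. The set $Y=x^{-1}(1)$ is a bounded fundamental domain. Adding a constant to $b$, we arrange that $\mu(Y)=1$.

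Let $\bar\varphi$ be the induced flow on $Y$, and put $S_T(y)=\phi(x(\varphi_Ty))$. For a function $F$ on $\Omega$ define
\[\cQ_TF(\omega)=\sum_{g\in\G}F(g^{-1}\varphi_T\omega)\,\delta_{\phi(g)}\in\ell^1(\Z^k).\]
If $F$ is supported in a given bounded set, this sum has $O(1)$ nonzero terms, and unfolding gives
\begin{equation}\label{unfold}
\norm{\cQ_TF}_{L^2(Y;\ell^1)}\ll\norm F_2.
\end{equation}

\begin{lemma}\label{contract}
Let $F\in C_c(\partial^2\G\times\R)$. As $T\to+\infty$ and $t-t'\to0$,
\[\norm{\cQ_TF(\xi,\eta,t)-\cQ_TF(\xi',\eta,t')}_1\to0,\]
uniformly when both points lie in a bounded set. The same holds as $T\to-\infty$ in the flipped coordinates $(\eta,\xi,s)$.
\end{lemma}
\begin{proof}
The $g$ that contribute lie within $O(1)$ of the point at distance $T$ on a ray from $1$ to $\eta$. Hence $(g^{-1}\xi|g^{-1}\xi')\ge T-O(1)$. The two arguments of $F$ have the same second coordinate, and their third coordinates differ by $t-t'$. Now use uniform continuity.
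\end{proof}

For $\theta\in(\R/2\pi\Z)^k$ consider the unitary group on $L^2(Y)$ given by
\[W_T^\theta f=e^{i\theta\cdot S_T}\,f\circ\bar\varphi_T.\]
If $f$ is extended to $\Omega$ by $f(g\omega)=e^{i\theta\cdot\phi(g)}f(\omega)$, then $W^\theta_Tf=f\circ\varphi_T$. Let $\cE$ be the set of pairs $(\lambda,\theta)$ for which some $f\ne0$ satisfies $W_T^\theta f=e^{i\lambda T}f$ for all $T$.

\begin{lemma}\label{eigen}
The flow $\bar\varphi$ is ergodic. Each eigenspace is spanned by one function $e^{i\lambda t}v(\eta)$ with $|v|=1$. The set $\cE$ is a group. It is either trivial or generated by a pair $(\lambda_0,\theta_0)$ with $\lambda_0>0$ and $2\theta_0=0$.
\end{lemma}
\begin{proof}
We use Hopf's argument. The functions $F_\theta=\sum_ge^{i\theta\cdot\phi(g)}F\circ g^{-1}$, with $F\in C_c$, are dense in $L^2(Y)$. The projection of $F_\theta$ to an eigenspace is an almost everywhere limit, along a subsequence, of $T^{-1}\int_0^Te^{-i\lambda\tau}F_\theta\circ\varphi_\tau\,d\tau$. By Lemma \ref{contract} it does not depend on $\xi$. Using the flip as well, we see that every eigenfunction has the form
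\begin{equation}\label{twoforms}
f=e^{i\lambda t}v(\eta)=e^{-i\lambda s}v'(\xi).
\end{equation}
If $\lambda=0$, then $f$ is constant, and so $\theta=0$. This gives ergodicity. It follows that eigenfunctions have constant modulus, that eigenspaces are lines, and that $\cE$ is a group in which $\lambda$ determines $\theta$.

The flip takes $(\lambda,\theta)$ to $(-\lambda,\theta)$. Hence $(0,2\theta)\in\cE$ and $2\theta=0$. By \eqref{twoforms}, the cross ratio
\begin{equation}\label{cross}
b(\xi,\eta)+b(\xi',\eta')-b(\xi,\eta')-b(\xi',\eta),
\end{equation}
multiplied by $\lambda$, lies in $2\pi\Z$ almost everywhere. The real numbers $\lambda$ with this property form a closed subgroup. It is proper, since \eqref{cross} is not almost everywhere zero.
\end{proof}

We now define $a$, $\chi$, a period $P$, and measures $\hh_\alpha$ on $\R$. If $\cE$ is trivial, let $a=0$, $\chi=1$, $P=1$, and let $\hh_\alpha$ be Lebesgue measure. Otherwise put
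\[\chi(\alpha)=e^{i\theta_0\cdot\alpha},\qquad P=\frac{2\pi}{\lambda_0},\qquad\hh_\alpha=P\sum_{r:\ e^{i\lambda_0r}=\chi(\alpha)}\delta_r,\]
with $a=P$ if $\chi=1$, and $a=P/2$ if $\chi\ne1$.

When $\cE$ is nontrivial, write the generating eigenfunction as $e^{i\lambda_0(t+w(\eta))}$ with $w$ bounded. Replace $\nu$, $t$, $b$ by $e^{-w}\nu$, $t+w(\eta)$, $b+w(\xi)+w(\eta)$, and change $c$ accordingly. This is a change of coordinates on $\Omega$, and it preserves all the estimates above. So we may assume that \emph{the eigenfunctions are the functions $e^{i\lambda t}$}. Then $e^{i\lambda_0b}=e^{i\lambda_0t}e^{i\lambda_0s}$ is an eigenfunction with $\lambda=0$, and therefore
\begin{equation}\label{latticeb}
e^{i\lambda_0b}\text{ is constant.}
\end{equation}

\subsection{The norm}
For a stationary sequence $(X_n)_{n\in\Z}$, consider the ratios
\[\frac{\Pr(E\cap E')}{\Pr(E)\Pr(E')},\qquad E\in\sigma(X_n:n\le0),\quad E'\in\sigma(X_n:n\ge r).\]
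Let $\psi(r)$ be the supremum of their distances from $1$. The sequence is \emph{$\psi$-mixing} if $\psi(r)\to0$. We use two classical results.

Bradley \cite{Br} proved that a sequence is $\psi$-mixing if it is mixing in the ergodic sense and, for some $r$, these ratios are bounded away from $0$ and $\infty$.

Next suppose that $(X_n)$ is real, bounded, centred and $\psi$-mixing, and that $\sigma_n^2=\operatorname{Var}(X_1+\dots+X_n)$ is unbounded. Ibragimov \cite{Ib} proved that $\sigma_n^2/n$ is slowly varying, and that $\sigma_n^{-1}\sum_{j\le n\tau}X_j$ converges in law, as a process in $\tau$, to Brownian motion. Slow variation would let the shape of the covariance change with the scale, so we need more.

\begin{lemma}\label{variance}
Under the hypotheses of Ibragimov's theorem as just stated, $\sigma_n^2/n$ has a finite positive limit.
\end{lemma}
\begin{proof}
Assume $|X_n|\le1$. Let $Z_n-Z_{n-1}=X_n$, with $Z_0$ independent of $(X_n)$ and distributed by Lebesgue measure. This defines a shift-invariant $\sigma$-finite measure on paths. By the central limit theorem and ergodicity, almost every path is unbounded above and below in both time directions.

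An upcrossing of $[0,y]$ is a pair $i<j$ with $Z_i\le0$, $Z_j\ge y$, and $0<Z_n<y$ for $i<n<j$. Let $u(y)\in(0,1]$ be the measure of the event that an upcrossing ends at time $0$. Upcrossings and downcrossings alternate, so the sequence $(-X_n)$ has the same function $u$. Let $q(y,z)$ be the probability that the walk started at $y$ enters $[z,\infty)$ before $(-\infty,0]$. It is nondecreasing in $y$. Let $q'$ be the corresponding function for $(-X_n)$.

Fix $r$ with $\psi=\psi(r)<1$. An upcrossing of $[0,z]$ is an upcrossing of $[0,y]$ after which the walk reaches $z$ before $0$. If the shorter one ends at time $0$, then $|Z_j-y|\le r$ for $0\le j<r$. Apply $\psi$-mixing to $X_r,X_{r+1},\dots$ for each value of $Z_0$. For $y>r$ and $z>y+r$ this gives
\begin{equation}\label{up1}
(1-\psi)q(y-r,z)\le\frac{u(z)}{u(y)}\le(1+\psi)q(y+r,z),
\end{equation}
and likewise with $q'$. Next count the upcrossings of $[0,z]$ after which the walk reaches $0$ before $z+y$. In the same way, for $y,z>r$,
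\begin{equation}\label{up2}
(1-\psi)q'(y-r,z+y)\le1-\frac{u(z+y)}{u(z)}\le(1+\psi)q'(y+r,z+y).
\end{equation}
Put $R=1/u$ and $\kappa=(1+\psi)/(1-\psi)$. Eliminate $q'$ from \eqref{up2} by using \eqref{up1} at $(y\pm2r,z+y)$. For $y,z>3r$ we obtain
\[\kappa^{-1}R(y-2r)\le R(z+y)-R(z)\le\kappa R(y+2r).\]
Since $R$ is monotone, summation along a progression gives
\[0<\frac{R(y-2r)}{\kappa y}\le\liminf_{z\to\infty}\frac{R(z)}z\le\limsup_{z\to\infty}\frac{R(z)}z\le\frac{\kappa R(y+2r)}y.\]
Take the lower limit in $y$ on the right, and then let $r\to\infty$. It follows that $R(z)/z\to\rho$ for some $\rho\in(0,\infty)$.

Now reduce $Z_0$ modulo a large $y$, so that the measure can be normalized to a probability. The event that a crossing of some interval $[jy,(j+1)y]$, in either direction, ends at time $0$ has probability $2u(y)/y$. By Kac's lemma the mean time until the next such event is $yR(y)/2$. After a crossing that ends at level $jy$, this time is the exit time from $((j-1)y,(j+1)y)$. Let $\tau(y)$ be the mean exit time from $(-y,y)$ of the walk started at $0$. As before,
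\[(1-\psi)\tau(y-r)\le yR(y)/2\le r+(1+\psi)\tau(y+r).\]
Hence $\tau(y)\sim\rho y^2/2$.

By the invariance principle, the exit time from $(-\sigma_n,\sigma_n)$, divided by $n$, converges in law to the Brownian exit time from $(-1,1)$, which has mean $1$. These variables are uniformly integrable. Indeed, for a large fixed $L$ and all large $n$, a sum of $Ln-r$ consecutive increments lies in $(-2\sigma_n,2\sigma_n)$ with probability less than $1/4$. By $\psi$-mixing, the exit time then exceeds $jLn$ with probability at most $2^{-j}$. Therefore $n\sim\tau(\sigma_n)\sim\rho\sigma_n^2/2$.
\end{proof}

\begin{proposition}\label{clt}
There is a positive definite quadratic form $Q$ on $\R^k$ with the following property. If $T_j\to\infty$ and $\sqrt{T_j}\,\e_j\to v\in\R^k$, then $e^{i\e_j\cdot S_{T_j}}$ tends weakly in $L^2(Y)$ to the constant $e^{-Q(v)/2}$.
\end{proposition}
\begin{proof}
By Cannon's theorem (see \cite{CF}), there is a finite labelled directed graph whose paths from an initial vertex spell word geodesics, one for each element of $\G$. We may assume that every vertex is accessible. Then distinct paths from a given vertex spell distinct elements.

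Along paths the function $-|g|$ is additive up to $O(1)$. Since $h=1$, the largest of its pressures on the strongly connected components is zero. Choose a component of pressure zero. Passing to a power of it on one cyclic class, we get a mixing subshift of edge sequences $(e_n)$. Let $g_n$ be the element spelled by $e_1\cdots e_n$. An almost additive sequence of bounded variation on a mixing subshift of finite type has an invariant Gibbs measure, and this measure is mixing \cite{Bar}. In our case it satisfies
\[\Pr[e_1\cdots e_n]\asymp e^{-|g_n|}.\]
Hence Bradley's theorem applies, and $(e_n)$ is $\psi$-mixing.

Let $\nu'$ be the law of $\eta=\lim g_n$. If $(\xi|\eta)\ge r$, then the path passes within $O(1)$ of the point at distance $r$ on a ray to $\xi$. This event is covered by $O(1)$ cylinders, each of mass $O(e^{-r})$. So $\nu'$ is absolutely continuous with respect to $\nu$. The probability $\nu\times\nu'\times dt|_{[0,1]}$, suitably normalized, therefore projects to an absolutely continuous probability $\mu'$ on $Y$. Under $\mu'$,
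\begin{equation}\label{track}
S_T-\phi(g_{n(T)})\text{ is almost surely bounded for }T\ge0,
\end{equation}
where $n(T)$ is the first $n$ with $|g_n|\ge T$. By the subadditive ergodic theorem, $n(T)/T$ tends almost surely to a constant $L>0$.

By ergodicity $S_T/T$ has the same constant limit as $T\to\pm\infty$. The flip shows that this limit is zero. By \eqref{track} the increments of $\phi(g_n)$ are centred.

Let $v\ne0$, and suppose that the variance of $v\cdot\phi(g_n)$ is bounded. Then $v\cdot\phi(g_n)=H\circ\mathrm{shift}^n-H$ for a centred $H\in L^2$. Averaging over positive and over negative times shows that $H$ is a function of $(e_n)_{n\ge1}$, and also a function of $(e_n)_{n\le0}$. Given the vertex between $e_0$ and $e_1$, the Gibbs measure is equivalent to a product measure. So $H$ depends only on that vertex, and is bounded. By \eqref{track}, $v\cdot S_T$ is then uniformly bounded on a set of positive measure. For small $\e>0$ the time averages of $W_T^{\e v}1$ do not tend to zero. Thus $(0,\e v)\in\cE$, which contradicts Lemma \ref{eigen}.

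By Lemma \ref{variance}, the limit $Q(v)=L\lim n^{-1}\operatorname{Var}(v\cdot\phi(g_n))$ exists and is a positive definite quadratic form. The invariance principle and \eqref{track} show that, under $\mu'$, $S_T/\sqrt T$ converges in law to the Gaussian with covariance $Q$. Finally, $S_T\circ\bar\varphi_\tau-S_T=O(1+|\tau|)$. So every weak-$*$ limit point of $e^{i\e_j\cdot S_{T_j}}$ in $L^\infty(Y)$ is invariant, hence constant. Integration against $\mu'$ identifies the constant.
\end{proof}

From now on $\norm\cdot$ is the norm dual to $\sqrt Q$. For $p\in\ell^1(\Z^k)$ put $\hat p(\theta)=\sum_\alpha p(\alpha)e^{i\theta\cdot\alpha}$. Poisson summation gives
\begin{equation}\label{Ghat}
\hat G_T(\theta)=\sum_{n\in\Z^k}e^{-TQ(\theta+2\pi n)/2}.
\end{equation}

\subsection{A local limit theorem for the flow}
For bounded measurable functions $f,f'$ on $\Omega$ with bounded support, define
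\begin{align*}
p_T^{f,f'}&=\int_\Omega f\,\cQ_Tf'\,d\mu\ \in\ \ell^1(\Z^k),\\
q_T^{f,f'}(\alpha)&=G_T(\alpha)\sum_{(\lambda,\vartheta)\in\cE}e^{i(\lambda T-\vartheta\cdot\alpha)}\mu(fe^{i\lambda t})\,\mu(f'e^{-i\lambda t}).
\end{align*}
By Bessel's inequality the series converges absolutely, and $q_T^{f,f'}=(c_0+c_1\chi)G_T$, with coefficients that are bounded functions of $T$. We regard functions on $Y$ as functions on $\Omega$ that vanish elsewhere. Then $\hat p_T^{f,f'}(\theta)=\int_Yf\,W_T^\theta f'\,d\mu$.

\begin{lemma}\label{factor}
Let $f,f'\in L^2(Y)$ and $\e>0$. There is a finite partition $(Y_i)$ of $Y$ such that, for all large $T_1,T_2$,
\[\Big\lVert p^{f,f'}_{T_1+T_2}-\sum_i\mu(Y_i)^{-1}\,p_{T_1}^{f,1_{Y_i}}*p_{T_2}^{1_{Y_i},f'}\Big\rVert_1\le\e.\]
\end{lemma}
\begin{proof}
Let $\cQ=\cQ_{T_2}f'$, and let $\cP$ be the image of $\cQ_{-T_1}f$ under $\alpha\mapsto-\alpha$. Choose $i$ with probability $\mu(Y_i)$, and then choose $y_1,y_2$ independently from $\mu(\cdot\mid Y_i)$. By invariance of $\mu$, the two terms to be compared are
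\[\int_Y\cP(y)*\cQ(y)\,d\mu(y)\qquad\text{and}\qquad\mathbb E\big[\cP(y_1)*\cQ(y_2)\big].\]
Both are bilinear, with norm at most $\norm\cP_{L^2(Y;\ell^1)}\norm\cQ_{L^2(Y;\ell^1)}$, whatever the partition. By \eqref{unfold} we may therefore replace $f'$ and $f$ by compactly supported functions that are continuous in the coordinates $(\xi,\eta,t)$ and $(\eta,\xi,s)$ respectively. Then $\cP$ and $\cQ$ are uniformly bounded.

Cut $Y$ by a product of finite partitions in the three variables $\xi,\eta,t$. Let these run through a refining sequence with diameters tending to zero. Write $y_j=(\xi_j,\eta_j,t_j)$, and put $y=(\xi_1,\eta_2,t_2)$.

The averages over the cells of the density $e^b1_Y$ converge to it in $L^1(\nu^2\times dt)$. So, up to an error tending to zero in total variation, $y_1$ and $y_2$ are drawn from the product measure on a common cell. Consequently the law of $y$ tends to $\mu|_Y$ in total variation. Since $b$ is approximated in measure by functions constant on cells, also $s(y)-s(y_1)\to0$ in probability.

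By Lemma \ref{contract}, for a fine partition and large $T_1,T_2$, both $\cP(y)-\cP(y_1)$ and $\cQ(y)-\cQ(y_2)$ are small with probability close to $1$. The lemma follows.
\end{proof}

Taking Fourier transforms, we obtain a principle of propagation. Let $T_j'\to\infty$ and $T_j\ge2T_j'$, and let $\theta_j$ be arbitrary. Then
\begin{equation}\label{propagate}
W_{T_j'}^{\theta_j}f'\to0\text{ weakly}\quad\Longrightarrow\quad W_{T_j}^{\theta_j}f'\to0\text{ weakly}.
\end{equation}

\begin{lemma}\label{fourier}
For $f,f'\in L^2(Y)$ we have $\norm{\hat p_T^{f,f'}-\hat q_T^{f,f'}}_\infty\to0$ as $T\to\infty$.
\end{lemma}
\begin{proof}
It suffices to consider sequences $T_j\to\infty$ and $\theta_j=\theta+\e_j$ with $\e_j\to0$. By \eqref{Ghat}, only the terms with $\vartheta=\theta$ matter in $\hat q_{T_j}(\theta_j)$. So we must show that
\begin{equation}\label{weak}
W_{T_j}^{\theta_j}f'-e^{-T_jQ(\e_j)/2}\,W_{T_j}^\theta\Pi f'\to0\quad\text{weakly},
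\end{equation}
where $\Pi$ projects onto the closed span of the eigenfunctions of $W^\theta$.

Suppose that $\Pi f'=0$. By Wiener's theorem, $W_\tau^\theta f'\to0$ weakly along some sequence $\tau\to\infty$. For fixed $\tau$ we have $W_\tau^{\theta_j}\to W_\tau^\theta$ in norm. Hence $W^{\theta_j}_{T_j'}f'\to0$ weakly if $T_j'$ runs through this sequence slowly enough. Now \eqref{propagate} gives \eqref{weak}.

It remains to treat an eigenfunction $f'$. Then $W_T^{\theta_j}f'=e^{i\lambda T}f'\,W_T^{\e_j}1$, so we may take $\theta=0$ and $f'=1$. If $T_jQ(\e_j)$ is bounded, \eqref{weak} follows from Proposition \ref{clt}. If $T_jQ(\e_j)\to\infty$, put $T_j'=K_j/Q(\e_j)$. When $K_j\to\infty$ slowly enough, Proposition \ref{clt} gives $W^{\e_j}_{T_j'}1\to0$ weakly, and \eqref{propagate} applies again.
\end{proof}

Lemma \ref{fourier} has no rate, so it cannot simply be integrated over $\theta$. We first use it to prove an upper bound of the right order.

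\begin{lemma}\label{upper}
For every $N$ and all $T\ge1$,
\[\#\{g:|g|\le T,\ \phi(g)=\alpha\}\ll_Ne^TT^{-k/2}\big(1+\norm\alpha/\sqrt T\big)^{-N}.\]
The law $p_T$ of $S_T$ satisfies the same bound without the factor $e^T$.
\end{lemma}
\begin{proof}
For a large fixed $R$ put
\[n_T(\alpha)=e^{-T}\#\{g:\big||g|-T\big|\le R,\ \phi(g)=\alpha\}.\]
Then $\norm{n_T}_1\ll1$. For some finite set $J\subset\Z^k$ we have
\begin{equation}\label{np}
n_{2T}\le n_T*n_T,\qquad p_T\ll n_T\ll p_T*1_J.
\end{equation}
The first inequality comes from cutting a rough geodesic at its midpoint. The second holds because the event $x(\varphi_Ty)=g$ forces $|g|=T+O(1)$ and confines $\eta$ to a ball of mass $O(e^{-T})$. For the third, let $g$ be counted by $n_T$, with $T$ large. The conditions $(g|\eta)\ge|g|-C$, $(g|\xi)\le C$, $0\le t\le1$ define a set of measure $\gg e^{-T}$ when $C$ is large. On this set $x(\omega)$ is within $O(1)$ of $1$, and $x(\varphi_T\omega)$ is within $O(1)$ of $g$. Translating to $Y$ and summing over $g$ gives the claim.

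Let $q_T=q_T^{1_Y,1_Y}$. By \eqref{np}, Parseval's identity and Lemma \ref{fourier},
\[\norm{n_{2T}}_2\ll\norm{p_T*p_T}_2\le\norm{q_T}_2+\norm{\hat p_T-\hat q_T}_\infty\norm{p_T}_2\ll T^{-k/4}+o(1)\norm{n_T}_2.\]
Thus $z(T)=T^{k/4}\norm{n_T}_2$ satisfies $z(2T)\le C+z(T)/2$ for large $T$, and is bounded. Hence $\norm{n_{2T}}_\infty\le\norm{n_T}_2^2\ll T^{-k/2}$.

For the tails put
\[\beta(K)=\sup_{1\le T\le T^*}\ \sum_{\norm\alpha\ge K\sqrt T}n_T(\alpha).\]
By \eqref{np} and Proposition \ref{clt}, $\beta(K)\to0$ as $K\to\infty$, uniformly in $T^*$. If a sum of two vectors has norm at least $K\sqrt{2T}$, then either one of them has norm at least $\frac65K\sqrt T$, or both have norm at least $\frac15K\sqrt T$. So for large $K$,
\[\beta(K)\le C\beta(6K/5)+\beta(K/5)^2.\]
Take $N$ so large that $C(5/6)^N\le1/4$, and then a large $K_0$ with $5^N\beta(K_0/5)\le1/4$. The finite number $B=\sup_KK^N\beta(K)$ satisfies $B\le O(K_0^N)+B/2$. Hence $\beta(K)\ll_NK^{-N}$, uniformly in $T^*$. Finally,
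\[n_{2T}(\alpha)\le2\norm{n_T}_\infty\,\beta\big(\norm\alpha/2\sqrt T\big),\]
and we sum over shells.
\end{proof}

\begin{theorem}\label{flowllt}
For bounded measurable $f,f'$ with bounded support, $\norm{p_T^{f,f'}-q_T^{f,f'}}_1\to0$ as $T\to\infty$.
\end{theorem}
\begin{proof}
Translating $f$ or $f'$ by an element of $\G$ translates $p_T^{f,f'}$ by a fixed vector. It translates $q_T^{f,f'}$ by the same vector, up to $o(1)$ in $\ell^1$. So we may assume that $f,f'$ are supported in $Y$.

Apply Lemma \ref{factor} with $T_1=T_2=T$. Let $p*p'$ be one of the convolutions that occur, and let $q,q'$ be the corresponding main terms. By Lemmas \ref{fourier} and \ref{upper},
\[\norm{p*p'-q*q'}_2\le\norm{\hat p-\hat q}_\infty\norm{p'}_2+\norm q_2\norm{\hat p'-\hat q'}_\infty=o(T^{-k/4}).\]
Both convolutions have mass $O(1/K)$ outside the ball of radius $K\sqrt T$. Cauchy--Schwarz inside this ball gives $\norm{p*p'-q*q'}_1\to0$.

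In $\ell^1$ we have $G_T*G_T=G_{2T}+o(1)$, and $G_T*(\chi G_T)=o(1)$ if $\chi\ne1$. Hence $p_{2T}^{f,f'}-q_{2T}^{f,f'}$ is within $\e+o(1)$ of a function $(c_0+c_1\chi)G_{2T}$ with bounded coefficients, where $c_1=0$ if $\chi=1$. Evaluate the Fourier transform at $0$, and at $\theta_0$ if $\chi\neq1$. Lemma \ref{fourier} gives $|c_0|,|c_1|\le\e+o(1)$. Since $\e$ is arbitrary, the theorem follows.
\end{proof}

\section{Counting closed geodesics}
All estimates in this section are uniform in $\alpha$. We shall compare $T\pi_\alpha(T)$ with
\[\cN_\alpha(T)=G_T(\alpha)\int_{-\infty}^Te^r\,d\hh_\alpha(r).\]
Theorem \ref{flowllt} is an estimate in $\ell^1$. To make it pointwise we cut each closed geodesic into two pieces.

\subsection{Counting with the cocycle}
Let $E,E'\subset\partial^2\G$ be relatively compact Borel sets. A triple $(g,\xi,\eta)$ has \emph{type $(E,E')$} if
\[(\xi,g\eta)\in E,\qquad(g^{-1}\xi,\eta)\in E',\qquad c(g,\eta)\ge0.\]
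For such a triple, \eqref{cb} gives $c(g,\eta)+c(g,g^{-1}\xi)=O(1)$. The larger of these two terms is $|g|+O(1)$, because $(g^{-1}\xi|\eta)=O(1)$. Hence
\begin{equation}\label{type}
c(g,\eta),\quad(g|g\eta),\quad(g^{-1}|g^{-1}\xi)\quad\text{all equal }|g|+O(1).
\end{equation}
In particular the distance from $(g^-,g^+)$ to $(g^{-1}\xi,g\eta)$ tends to zero as $|g|\to\infty$, provided that the latter pair stays in a compact subset of $\partial^2\G$.

Give the triples of type $(E,E')$ the product of counting measure and $\nu^2$. Let $\Lambda_{E,E'}$ be the image of this measure under $(g,\xi,\eta)\mapsto(c(g,\eta),\phi(g))$. Put $\kappa(E,E')=\nu^2(E)m(E')$. By Lemma \ref{upper}, for $T\ge1$,
\begin{equation}\label{Lbound}
\Lambda_{E,E'}([0,T]\times\Z^k)\ll e^T,\qquad\Lambda_{E,E'}([0,T]\times\{\alpha\})\ll e^TT^{-k/2}.
\end{equation}

\begin{lemma}\label{conv}
Let $\Lambda_1,\Lambda_2$ be two such measures, with constants $\kappa_1,\kappa_2$. As $T\to\infty$ with $\operatorname{dist}(T,a\Z)\ge a/4$,
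\[\Lambda_1*\Lambda_2([0,T]\times\{\alpha\})=\kappa_1\kappa_2\,T\cN_\alpha(T)+o(e^TT^{1-k/2}).\]
\end{lemma}
\begin{proof}
Write $\tilde\Lambda=e^{-r}\Lambda_{E,E'}$, where $r$ is the real variable. Apply Theorem \ref{flowllt} with $f=1_Ee^{-b}\Psi_1(t)$ and $f'=1_{E'}\Psi_2(t)$, where $\Psi_1,\Psi_2\in C_c^\infty(\R)$. Put $\Psi(r)=\int\Psi_1(t)\Psi_2(t-r)\,dt$. Substitute $g\eta$ for $\eta$ in the $g$-th term of $p_T^{f,f'}$, and use Poisson summation in $q_T^{f,f'}$ if $a>0$. As $T\to\infty$ through all real values, we get
\begin{equation}\label{one}
\sum_\alpha\left|\int\Psi(r-T)\,\tilde\Lambda(dr,\alpha)-\kappa(E,E')G_T(\alpha)\int\Psi(r-T)\,d\hh_\alpha(r)\right|\to0.
\end{equation}
By \eqref{Lbound} and uniform approximation, this holds for all $\Psi\in C_c(\R)$.

For $\Phi\in C_c(\R^2)$ and $T_1+T_2=T$, consider
\[I=\sum_{\alpha_1+\alpha_2=\alpha}\iint\Phi(r_1-T_1,r_2-T_2)\,\tilde\Lambda_1(dr_1,\alpha_1)\,\tilde\Lambda_2(dr_2,\alpha_2).\]
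By \eqref{Lbound} we always have $I\ll T^{-k/2}\norm\Phi_\infty$, with a constant depending on the support of $\Phi$. If $T_1,T_2\ge\e T$, we may replace each $\tilde\Lambda_j(\cdot,\alpha_j)$ by $\kappa_jG_{T_j}(\alpha_j)\hh_{\alpha_j}$ at the cost of $o(T^{-k/2})$. For a product function $\Phi$ this follows from \eqref{one} and the inequality $\norm{u*v}_\infty\le\norm u_1\norm v_\infty$. The general case follows by approximation.

Take $\Phi(x,y)=\rho(x)\Psi(x+y)$, where $\rho\in C_c(\R)$ and $\sum_j\rho(x-jP)=1$, and take $T_1=jP$. The integral against $\hh_{\alpha_1}\times\hh_{\alpha_2}$ is then $P\int\Psi(r-T)\,d\hh_\alpha(r)$. Also $G_{T_1}*G_{T_2}=G_T+o(T^{-k/2})$ uniformly. Sum over $j$ and let $\e\to0$. This gives
\[\int\Psi(r-T)\,\tilde\Lambda_1*\tilde\Lambda_2(dr,\alpha)=\kappa_1\kappa_2TG_T(\alpha)\int\Psi(r-T)\,d\hh_\alpha(r)+o(T^{1-k/2}).\]
Finally approximate $e^r1_{r\le0}$ from above and below. The condition on $T$ keeps the jump away from the atoms of $\hh_\alpha$. By \eqref{Lbound}, the range $r\le T-L$ contributes $O(e^{T-L}T^{1-k/2})$ to $\Lambda_1*\Lambda_2$ when $L\le T/2$.
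\end{proof}

\subsection{The distribution of axes}
For $E\subset\partial^2\G$, let $\G_E$ be the set of elements $g$ of infinite order with $(g^-,g^+)\in E$. Let $K$ be compact, and let $F\ge0$ be a bounded upper semicontinuous function on $K$. Then
\begin{equation}\label{axes}
\limsup_{T\to\infty}\ \sup_\alpha\ e^{-T}T^{k/2}\sum_{\substack{g\in\G_K,\ \ell(g)\le T\\ \phi(g)=\alpha}}F(g^-,g^+)\ll_K\int_KF\,d\nu^2.
\end{equation}
To see this, cover $\partial\G$ with bounded overlap by balls $\{\eta:(\xi|\eta)\ge r\}$. Suppose that $g^+$ and $g^-$ lie in two given balls and that $|g|$ is large. Then $g=uvu'$, where $u,u'$ depend only on the balls and $|v|\le T-2r+O_K(1)$. By Lemma \ref{upper}, for large $T$ there are $O_K(e^{T-2r}T^{-k/2})$ such $g$ in the sum. Add up over pairs of balls and let $r\to\infty$.

The stabilizer of the pair $(g^-,g^+)$ maps onto $\Z$ with finite kernel. If $g\in\G_K$, the elements of this kernel have length $O_K(1)$. Call $g$, and its class, \emph{regular} if the stabilizer is $\langle g\rangle$. Regular classes are prime.

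Among the $g\in\G_K$ with $\ell(g)\le T$ and $\phi(g)=\alpha$, only $o(e^TT^{-k/2})$ are irregular. Indeed, those that do not map to a generator of $\Z$ have the form $u^jf$ with $j\ge2$, $u\in\G_K$, $\ell(u)\le T/2$ and $|f|=O(1)$. There are $O(Te^{T/2})$ of these. For the other irregular elements the kernel is nontrivial. So $g^+$ lies in a fixed closed null set, and \eqref{axes} applies.

Suppose that $g$ maps to a generator, and let $\sigma$ be a rough geodesic from $g^-$ to $g^+$. The conjugates
\[g_{(j)}=\sigma(j)^{-1}g\,\sigma(j),\qquad0\le j<\ell(g),\]
lie in $\G_{K_0}$ for a fixed compact set $K_0$, and each is repeated $O(1)$ times. Hence the irregular classes contribute $o(e^TT^{-1-k/2})$ to $\pi_\alpha(T)$. Since $\norm{\phi(g)}\ll\ell(g)$, Lemma \ref{upper} also gives
\begin{equation}\label{piupper}
\pi_\alpha(T)\ll_Ne^TT^{-1-k/2}\big(1+\norm\alpha/\sqrt T\big)^{-N}.
\end{equation}

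For a regular class $\gamma$ and $F\in C_c(\partial^2\G)$, put $\delta_\gamma(F)=\sum_{g\in\gamma}F(g^-,g^+)$.

\begin{lemma}\label{equi}
We have $\delta_\gamma(F)\ll_F\ell(\gamma)$, and
\[\sum_{\substack{\gamma\text{ regular}\\ \ell(\gamma)\le T,\ \phi(\gamma)=\alpha}}\big|\delta_\gamma(F)-Tm(F)\big|=o(e^TT^{-k/2}).\]
\end{lemma}
\begin{proof}
The continuous functions $F_L=(2L)^{-1}\sum_{|u|\le L}F\circ u^{-1}$ are bounded uniformly in $L\ge1$. They tend to $m(F)$ almost everywhere. This is Birkhoff's theorem for the function $\sum_u(F\otimes1_{[0,1]})\circ u^{-1}$ on $Y$.

For $g\in\gamma$ we have
\[\delta_\gamma(F)=\sum_{u\in\langle g\rangle\backslash\G}F(u^{-1}g^-,u^{-1}g^+).\]
Only elements $u$ within $O(1)$ of $\sigma$ contribute, and $g$ translates $\sigma$ by $\ell(g)$ up to $O(1)$. This gives the first claim. Each such $u$ is within $L$ of $\sigma(j)$ for $2L+O(1)$ integers $j$. Hence
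\[\delta_\gamma(F)=\sum_{0\le j<\ell(g)}F_L(g_{(j)}^-,g_{(j)}^+)+O(L+\ell(g)/L).\]
Apply \eqref{axes} to $|F_L-m(F)|$ on $K_0$, use \eqref{piupper}, and let $L\to\infty$. This proves the estimate with $\ell(\gamma)m(F)$ in place of $Tm(F)$. The difference is at most $|m(F)|\int_0^T\pi_\alpha(\tau)\,d\tau$, which is negligible by \eqref{piupper}.
\end{proof}

A \emph{box} is a product of two nonempty open subsets of $\partial\G$ with disjoint closures and null boundaries. For a box $B$, let $C_\alpha(B,T)$ count the pairs $(g_1,g_2)\in\G_B^2$ with
\[|g_1|,|g_2|\ge\log T,\qquad\ell(g_1g_2)\le T,\qquad\phi(g_1g_2)=\alpha.\]

\begin{lemma}\label{pairs}
$C_\alpha(B,T)=m(B)^2T^2\pi_\alpha(T)+o(e^TT^{1-k/2})$.
\end{lemma}
\begin{proof}
To a pair associate the conjugate elements $g=g_1g_2$ and $g'=g_2g_1$. Then $|g|=|g_1|+|g_2|+O(1)$. The pairs of fixed points of $g$ and $g'$ are within $o(1)$ of $(g_2^-,g_1^+)$ and $(g_1^-,g_2^+)$, which both lie in $B$. Each $g$ arises from $O(T)$ pairs, so irregular $g$ are negligible. For regular $g$, the pair $(g,g')$ determines the coset $\langle g\rangle g_1$. It therefore determines $g_1$, which lies near the segment from $1$ to $g$ and far from its ends.

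Conversely, let $g,g'$ belong to a regular class $\gamma$ with $\ell(\gamma)\le T$, and let their pairs of fixed points lie in a given compact subset of $B$. Write $g'=g_1^{-1}gg_1$. Then $g_1$ is within $O(1)$ of the axis of $g$, and we may choose it within $O(1)$ of the segment from $1$ to $g$. Put $g_2=g_1^{-1}g$. For all but $O(T\log T)$ pairs $(g,g')$ in $\gamma$, we have $|g_1|,|g_2|\ge\log T$. In that case $g_1,g_2^{-1},g_2,g_1^{-1}$ are close in $\G\cup\partial\G$ to $g^+,g^-,(g')^+,(g')^-$ respectively. So $g_1,g_2\in\G_B$ when $T$ is large.

Choose $F_\pm\in C_c(\partial^2\G)$ with values in $[0,1]$, such that $F_-$ is supported in $B$ and $F_+=1$ near $\bar B$. For large $T$, the contribution of $\gamma$ lies between $\delta_\gamma(F_-)^2-O(T\log T)$ and $\delta_\gamma(F_+)^2$. Apply Lemma \ref{equi} and \eqref{piupper}, and let $m(F_\pm)\to m(B)$.
\end{proof}

\subsection{Recovering lengths from the cocycle}
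Fix a box $U\times V$. For a continuous cocycle one would have $\ell(g)=c(g,g^+)$. In our setting the right side has no meaning. We prove two one-sided substitutes, on two different boxes.

\begin{lemma}\label{compare}
Fix a sign $\pm$ and $\e>0$. There are a box $B$ with $\bar B\subset U\times V$, and a compact set $K\subset B$ with $\nu^2(B\setminus K)\le\e\,\nu^2(B)$, such that
\[\pm\big(c(g_1,\eta_1)+c(g_2,\eta_2)-\ell(g_1g_2)\big)\le\e\]
for any two triples $(g_j,\xi_j,\eta_j)$ of type $(K,K)$ with $|g_1|,|g_2|$ large.
\end{lemma}
\begin{proof}
For $(\zeta,\eta)\in U\times V$ put
\[J(\eta)=\int_Ue^{b(\zeta,\eta)}d\nu(\zeta),\qquad D(\zeta,\eta)=\frac{e^{b(\zeta,\eta)}}{J(\eta)}.\]
Let $D_+(\zeta)$ and $D_-(\zeta)$ be the essential supremum and infimum of $D(\zeta,\cdot)$ on $V$. All these functions are bounded away from $0$ and $\infty$.

Suppose that $g^{-1}U\subset U$ and $gV\subset V$. By \eqref{cb} and a change of variable,
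\begin{equation}\label{jac}
\int_{g^{-1}U}D(\zeta,\eta)\,d\nu(\zeta)=e^{-c(g,\eta)}\frac{J(g\eta)}{J(\eta)}\qquad(\eta\in V).
\end{equation}
For almost all $\eta$ the left side lies between the numbers $I_\pm(g)=\int_{g^{-1}U}D_\pm\,d\nu$. The right side is a multiplicative cocycle. Moreover $c(g^n,\eta)/n\to\ell(g)$ almost everywhere, by \eqref{cb}. If $g_1$ and $g_2$ both satisfy the inclusions, then expanding the cocycle along $(g_1g_2)^n$ gives
\begin{equation}\label{sandwich}
I_-(g_1)I_-(g_2)\le e^{-\ell(g_1g_2)}\le I_+(g_1)I_+(g_2).
\end{equation}

By the definition of $D_\pm$, there is a compact set $K_1\subset U\times V$ of positive measure on which
\[|\log D_\pm(\zeta)-\log D(\zeta,\eta)|\le\e/5\]
and on which $\log J(\eta)$ varies by at most $\e/5$. Consider the mean of
\[|D(\cdot,\eta)-D(\zeta,\eta)|+|D_\pm(\cdot)-D_\pm(\zeta)|\]
over a ball that shrinks to $\zeta$. By the theorems of Lebesgue, Fubini and Egorov, we may shrink $K_1$ so that this mean tends to zero uniformly for $(\zeta,\eta)\in K_1$.

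Let $(g,\xi,\eta)$ have type $(K_1,K_1)$ with $|g|$ large, and put $\zeta=g^{-1}\xi$. By \eqref{type}, $g$ is close to $g\eta$ and $g^{-1}$ is close to $\zeta$. These two points lie in fixed compact subsets of $V$ and $U$. Hence both inclusions hold. Furthermore $g^{-1}U$ has measure $\gg e^{-|g|}$ and lies in a ball about $\zeta$ of measure $O(e^{-|g|})$. Therefore
\[\frac{I_\pm(g)}{\int_{g^{-1}U}D(\cdot,\eta)\,d\nu}=\frac{D_\pm(\zeta)}{D(\zeta,\eta)}+o(1).\]
With \eqref{jac} this gives $|\log I_\pm(g)+c(g,\eta)|\le\e/2$. By \eqref{sandwich}, the required inequality holds for triples of type $(K_1,K_1)$.

The set $K_1$ can be approximated in measure by finite disjoint unions of boxes with closure in $U\times V$. So it fills a proportion greater than $1-\e$ of one such box $B$. Take for $K$ a sufficiently large compact subset of $K_1\cap B$.
\end{proof}

\subsection{The local limit theorem}
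From now on $T\to\infty$ as in Theorem \ref{main}.

\begin{theorem}\label{count}
$T\pi_\alpha(T)=\cN_\alpha(T)+o(e^TT^{-k/2})$.
\end{theorem}
\begin{proof}
Let $\e>0$ be small. The constants in the terms $O(\e)$ below depend on $U\times V$, but not on $\e$ or $B$. Since $b$ is bounded on $U\times V$, the sets of Lemma \ref{compare} satisfy $\kappa(K,K)=(1+O(\e))\kappa(B,B)$. Attach arbitrary points $(\xi_1,\eta_1),(\xi_2,\eta_2)\in B$ to each pair counted by $C_\alpha(B,T)$. By Lemma \ref{pairs}, the resulting set $\mathcal X$ of pairs of triples has measure
\begin{equation}\label{X}
\kappa(B,B)^2T^2\pi_\alpha(T)+o(e^TT^{1-k/2}).
\end{equation}
Write $c_j=c(g_j,\eta_j)$.

First take $B$ and $K$ for the sign $-$. Consider two triples of type $(K,K)$ with $c_1+c_2\le T-\e$ and $\phi(g_1g_2)=\alpha$. For large $T$ they form an element of $\mathcal X$, unless some $|g_j|$ is less than $\log T$. By \eqref{Lbound} the exceptions have measure $O(e^TT^{-k/2}\log T)$. Lemma \ref{conv} and \eqref{X} give
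\[T\pi_\alpha(T)\ge(1-O(\e))\,\cN_\alpha(T-\e)-o(e^TT^{-k/2}).\]

Now take $B$ and $K$ for the sign $+$. Let $B'\subset U\times V$ be a neighbourhood of $\bar B$ with $\nu^2(B'\setminus K)\le2\e\,\nu^2(B)$. For large $T$, every element of $\mathcal X$ consists of two triples of type $(B',B')$ with $c_1+c_2\le T+C$. Here $C$ depends only on $U\times V$, and we take $C\in P\Z$. If both triples have type $(K,K)$, then $c_1+c_2\le T+\e$. So \eqref{X} is at most
\[\Lambda_{K,K}^{*2}([0,T+\e]\times\{\alpha\})+\big(\Lambda_{B',B'}^{*2}-\Lambda_{K,K}^{*2}\big)([0,T+C]\times\{\alpha\}).\]
Since $\kappa(B',B')^2-\kappa(K,K)^2=O(\e)\kappa(B,B)^2$, Lemma \ref{conv} gives
\[T\pi_\alpha(T)\le\cN_\alpha(T+\e)+(O(\e)+o(1))\,e^TT^{-k/2}.\]
Finally, $\cN_\alpha(T\pm\e)=\cN_\alpha(T)+O(\e\,e^TT^{-k/2})$. Let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Use Theorem \ref{count} for $\norm\alpha\le K\sqrt T$, and \eqref{piupper} with exponent $N+1$ for the other $\alpha$. Letting $K\to\infty$, we see that the error in Theorem \ref{count} may be multiplied by $(1+\norm\alpha/\sqrt T)^{-N}$. For $N>k$ the estimate can then be summed over $\alpha$.

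If $a=0$, then $\cN_\alpha(T)=e^TG_T(\alpha)$ and $T\pi(T)\sim e^T$. If $a>0$ and $T=(n+\frac12)a$, then
\[\cN_\alpha(T)=ae^{na}\left(\frac1{1-e^{-a}}+\frac{(-1)^n\chi(\alpha)}{1+e^{-a}}\right)G_T(\alpha),\]
where the second term is present only when $\chi\ne1$. In that case $\sum_\alpha\chi(\alpha)G_T(\alpha)\to0$, by \eqref{Ghat}. Hence $T\pi(T)\sim ae^{na}/(1-e^{-a})$. Dividing gives the theorem for $h=1$, and the general case follows by rescaling.
\end{proof}

\section{Densities}
\subsection{Sets of homology classes}
\begin{proof}[Proof of Theorem \ref{main}]
We have $w_T+w_{T+a}=2$, and the difference $G_{T+a}-G_T$ is absorbed by the error term of Theorem \ref{local}. So for every $N>k$,
\begin{equation}\label{Delta}
\Delta_A(T)=G_T(A)+o\Big(T^{-k/2}\sum_{\alpha\in A}\big(1+\norm\alpha/\sqrt T\big)^{-N}\Big).
\end{equation}

The error is $o(1)$ for every $A$. A bounded change of $T$ changes $G_T(A)$ by $o(1)$. Hence $\Delta_A(T)\to\delta$ if and only if $G_T(A)\to\delta$ as $T\to\infty$ through all real values. Now
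\[G_T(A)=G_1(0)\,T^{-k/2}\int_{[0,\infty)}e^{-x/2T}\,dN_A(\sqrt x).\]
By Karamata's theorem \cite[XIII.5]{Fe}, this converges if and only if $N_A(\sqrt x)/x^{k/2}$ converges. The two limits differ by a constant factor, which we identify by taking $A=\Z^k$. This proves (i).

Let $A$ be the set of lattice points in the cone over a cap $S$ of the standard unit sphere. With respect to any norm $\norm\cdot'$, it has density $\int_S(\norm u')^{-k}du$, up to a factor independent of $S$. Suppose that the ``if'' part of (i) holds for $\norm\cdot'$. Then these densities agree with those for $\norm\cdot$, for all caps. So the two norms are proportional, which proves (ii).

Finally suppose that $N_A(2r)\le CN_A(r)$ for large $r$, and take $N>k$ with $2^N>2C$. A dyadic decomposition bounds the sum in \eqref{Delta} by $O(N_A(\sqrt T))$. Since $G_T(A)\gg T^{-k/2}N_A(\sqrt T)$, part (iii) follows.
\end{proof}

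\subsection{Riemannian surfaces}
\begin{proof}[Proof of Corollary \ref{surface}]
On an orientable surface, the iterates of a shortest loop are shortest in their own free homotopy classes; see \cite{FHS}. So $\ell$ is the length of a shortest closed geodesic. It remains to prove that $\cE$ is trivial for a convenient choice of $\nu$ and $b$. Let $X$ be the universal cover, with base point $o$, scaled so that $h=1$. Then $X\cup\partial\G$ is a closed disc.

We claim that, for all but countably many $\eta$, the limit
\[B_\eta(x)=\lim_{z\to\eta}\big(d(x,z)-d(o,z)\big)\]
exists for every $x\in X$. It suffices to consider $x$ in a countable dense set. Put $f(z)=d(x,z)-d(o,z)$, and let $r$ be rational. Suppose that
\[\liminf_{z\to\eta}f(z)<r<\limsup_{z\to\eta}f(z).\]
On a minimizing segment from $x$ to $z$ we have $f\le f(z)$. On one from $o$ to $z$ we have $f\ge f(z)$. Taking limits, we find a ray from $x$ to $\eta$ in $\{f<r\}$ and a ray from $o$ to $\eta$ in $\{f>r\}$. Three such points $\eta$ would give two disjoint tripods in the disc with the same three ends, which is impossible by planarity. This proves the claim.

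Let $\nu$ be a weak limit, as $\tau\downarrow1$, of the normalized measures $\sum_ge^{-\tau|g|}\delta_{go}$. It has no atoms, so the claim gives $c(g,\eta)=B_\eta(g^{-1}o)$. The function $B_\xi+B_\eta$ attains its minimum at every point of a minimizing line from $\xi$ to $\eta$. Hence
\[b(\xi,\eta)=-\min_X(B_\xi+B_\eta)\]
satisfies \eqref{cb}.

Suppose that $\{\xi,\eta\}$ separates $\{\xi',\eta'\}$ on the circle. The corresponding minimizing lines meet transversally at a point $p$. Rounding off the corners at $p$ gives
\[-b(\xi,\eta')<B_\xi(p)+B_{\eta'}(p),\qquad-b(\xi',\eta)<B_{\xi'}(p)+B_\eta(p).\]
Adding these, we find that the cross ratio \eqref{cross} is not zero. Let $I,I'$ be disjoint arcs. Exchanging $\eta$ and $\eta'$ only changes the sign of the cross ratio. So it is nonzero for all $\xi\ne\xi'$ in $I$ and $\eta\ne\eta'$ in $I'$, outside the exceptional set.

Suppose that $\cE$ is nontrivial. The change of coordinates preceding \eqref{latticeb} leaves cross ratios unchanged, and it makes $b$ take only countably many values. Some level set of $b$ then has positive measure in $I\times I'$. By Fubini's theorem it contains the four corners of a nondegenerate rectangle. Their cross ratio is zero, which is a contradiction.
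\end{proof}

\end{document}
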